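# One dimensional representations of $W$-algebras of arbitrary Lie algebras and the quantization of coadjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every linear form on a finite dimensional complex Lie algebra determines a completed finite $W$-algebra. We show that its scheme of one dimensional representations degenerates onto the whole Katsylo variety, extending theorems of Premet and Topley from reductive to arbitrary Lie algebras. We construct a one dimensional representation fixed by all automorphisms, and deduce that every coadjoint orbit of every Lie group has an equivariant deformation quantization with a quantum comoment map. An example shows that the degeneration need not be flat, and that no universal formula quantizes coadjoint orbits.

## 1. Introduction

**1.1.** Let $\mathfrak g$ be a complex reductive Lie algebra, $e\in\mathfrak g$ a nilpotent element and $U(\mathfrak g,e)$ the finite $W$-algebra. Its one dimensional representations govern the quantizations of covers of the orbit of $e$ [Lo10b]. Premet conjectured that they always exist. This was settled in [Lo10a, Pr10, GRU10, Pr14], and a uniform proof comes from [Lo22]. Representations fixed by the component group were obtained in [PT14, Pr14].

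Their classical counterpart is the *Katsylo variety*, the intersection of the Slodowy slice with the sheets through $e$. Premet matched each of its components with a component of $\operatorname{Spec}U(\mathfrak g,e)^{\rm ab}$ of equal dimension [Pr10, Theorem 1.2]. Topley proved that it is the reduced asymptotic cone of this spectrum [To23, Theorem 7.3], and that Premet's matching is bijective in classical types [To23, Theorem 1.1]. The first two results were proved by reduction modulo $p$.

**1.2.** The orbit method concerns all Lie groups, so now let $\mathfrak g$ be any finite dimensional complex Lie algebra and $\chi\in\mathfrak g^*$. The homogenised enveloping algebra, completed at $\chi$, is the tensor product of a formal Weyl algebra and a $\mathbb C[[\hbar]]$-algebra $\mathcal W=\mathcal W(\mathfrak g,\chi)$. In the setting of 1.1, adjoining $\hbar^{1/2}$ to $\mathcal W$ gives the completed Rees algebra of $U(\mathfrak g,e)$ [Lo10a].

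Let $\mathcal W^{\rm ab}$ be the quotient of $\mathcal W$ by the ideal generated by all $\hbar^{-1}[a,b]$, and put
$$\mathcal E(\mathfrak g,\chi):=\operatorname{Spec}\mathcal W^{\rm ab}[\hbar^{-1}],\qquad X(\mathfrak g,\chi):=\operatorname{Spec}\mathcal W^{\rm ab}/(\hbar).$$
The first scheme parameterises one dimensional representations. The second is the *Katsylo scheme*: the locus, in a formal slice to the orbit of $\chi$, where the orbit dimension does not jump.

**Theorem 1.1.** *For every pair $(\mathfrak g,\chi)$ the following hold.*

1. *$\mathcal E(\mathfrak g,\chi)$ is dense in $\operatorname{Spec}\mathcal W^{\rm ab}$. Equivalently, the $\hbar$-torsion ideal of $\mathcal W^{\rm ab}$ is nilpotent.*
2. *Every irreducible component of $X(\mathfrak g,\chi)$ lies in the closure of a component of $\mathcal E(\mathfrak g,\chi)$ of the same dimension.*
3. *$\dim\mathcal E(\mathfrak g,\chi)=\dim X(\mathfrak g,\chi)$. In particular $\mathcal E(\mathfrak g,\chi)$ is nonempty, and it is finite if and only if $X(\mathfrak g,\chi)$ has only one point.*

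**1.3.** Let $G$ be a real Lie group, a complex Lie group or a complex linear algebraic group, possibly disconnected. Let $\chi\in\operatorname{Lie}(G)^*$ and let $H$ be an open subgroup of $G^\chi$, so that $M=G/H$ covers a coadjoint orbit. Write $\mathcal O_M$ for the sheaf of complex valued smooth, holomorphic or regular functions, as appropriate.

A *Hamiltonian quantization* of $M$ consists of:

- a $G$-equivariant sheaf $\mathcal D$ of flat, $\hbar$-adically complete $\mathbb C[[\hbar]]$-algebras;
- an equivariant Poisson isomorphism $\mathcal D/\hbar\mathcal D\cong\mathcal O_M$;
- an equivariant lift $\Phi:\operatorname{Lie}(G)\to\mathcal D(M)$ of the comoment map, such that $x\mapsto\hbar^{-1}[\Phi(x),-]$ is the derivative of the action.

Fedosov's method [Fe94] applies when $M$ has an invariant connection, which often fails to exist. Exponential groups were treated by Arnal and Cortet [AC90] and complex reductive groups by Losev [Lo22].

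**Theorem 1.2.** *For every pair $(\mathfrak g,\chi)$ there is a $\mathbb C[[\hbar]]$-algebra homomorphism $\mathcal W(\mathfrak g,\chi)\to\mathbb C[[\hbar]]$ invariant under all automorphisms of the pair. Consequently every $M=G/H$ as above admits a Hamiltonian quantization.*

Invariance is defined in §2.3.

**1.4.** For nilpotent orbits in classical Lie algebras the Katsylo scheme is reduced [To23, Theorem 8.9], and so $\mathcal W^{\rm ab}$ has no torsion. In general the word "nilpotent" in Theorem 1.1 cannot be replaced by "zero".

**Theorem 1.3.** *There is a pair $(\mathfrak g,\chi)$ with $\dim\mathfrak g=31$ and two dimensional orbit such that $\mathcal W^{\rm ab}$ has nonzero $\hbar$-torsion. This orbit has a deformation over $\mathbb C[\epsilon]/(\epsilon^3)$ which cannot be quantized.*

**1.5.** The construction behind Theorem 1.2 follows the reduction through abelian and Heisenberg ideals used by Dixmier [Di96] and Duflo [Du82] for primitive ideals. A related reduction to reductive algebras in large characteristic appears in [SM26]. We arrange each step to respect automorphisms, and the last step is supplied by Losev's canonical quantization of a nilpotent orbit. We make no claim of novelty for the bare existence of a one dimensional representation, which is a direct combination of these ideas.

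For Theorem 1.1 we apply the construction at the generic points of the Katsylo scheme, and return to $\chi$ by a Taylor expansion. In the reductive case this gives a proof of [To23, Theorem 7.3] within characteristic zero. Theorem 1.3 comes from a finite dimensional truncation of Groenewold's obstruction [Gr46].

These results fall short of a full extension of [To23]. They apply to every Lie algebra, but they do not classify the components of $\mathcal E(\mathfrak g,\chi)$, and so they do not supersede the main theorem of that paper.

**1.6.** Section 2 defines the $W$-algebras and Section 3 constructs the invariant representation. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6.

### Notation and conventions

Throughout, $K$ is an algebraically closed field containing $\mathbb C$. A *pair* over $K$ is a finite dimensional Lie algebra $\mathfrak g$ with a linear form $\chi$. Its *rank* $2d$ is the rank of $(x,y)\mapsto\chi[x,y]$. The symbol $\perp$ refers to this form, and $\mathfrak g^\chi=\mathfrak g^\perp$.

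If an algebra has no $\hbar$-torsion and is commutative modulo $\hbar$, we write $\{a,b\}=\hbar^{-1}(ab-ba)$. In a local algebra, $a(0)$ denotes the residue of $a$.

## 2. $W$-algebras of arbitrary Lie algebras

### 2.1. Formal Weyl algebras

Let $\mathbb A_d=\mathbb A_d(K)$ be $K[[z_1,\dots,z_{2d},\hbar]]$ with the Moyal product, so that $(\{z_i,z_j\})$ is the standard symplectic matrix.

**Lemma 2.1.** *Let $\Lambda$ be a commutative complete noetherian local $K[[\hbar]]$-algebra, with $\hbar$ a non-zero-divisor in its maximal ideal. Suppose that $u_1,\dots,u_{2d}\in\mathbb A_d\widehat\otimes\Lambda$ and that $(\{u_i,u_j\}(0))$ is invertible. Then the centraliser of the $u_i$ is $\Lambda$.*

*Proof.* Modulo $\hbar$ the Jacobian matrix $(\partial u_i/\partial z_j)$ is invertible, so the derivations $\{u_i,-\}$ span the same module as the $\partial/\partial z_j$. An element of the centraliser is therefore congruent modulo $\hbar$ to an element of $\Lambda$. Subtract that element, divide by $\hbar$ and repeat. $\square$

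We use the quantum form of Weinstein's splitting theorem; see [Lo10a, §3.3] and [Lo12, §2].

**Proposition 2.2.** *Let $\mathcal B$ be a flat, $\hbar$-adically complete $K[[\hbar]]$-algebra. Suppose that $\mathcal B/(\hbar)$ is a commutative power series ring in $n$ variables whose Poisson bracket has rank $2d$ at the origin. Then*
$$\mathcal B\cong\mathbb A_d\,\widehat\otimes_{K[[\hbar]]}\,\mathcal W,$$
*where $\mathcal W$ is flat and complete, and $\mathcal W/(\hbar)$ is a power series ring in $n-2d$ variables whose bracket vanishes at the origin. The algebra $\mathcal W$ is unique up to isomorphism.*

### 2.2. The $W$-algebra and the Katsylo scheme

Let $(\mathfrak g,\chi)$ be a pair of rank $2d$ and put
$$U_\hbar(\mathfrak g)=T(\mathfrak g)[\hbar]/(xy-yx-\hbar[x,y]).$$
Symmetrisation identifies this with $S(\mathfrak g)[\hbar]$, with product
$$f*g=\sum_{j\ge0}\hbar^jC_j(f,g).\tag{2.1}$$
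The $C_j$ are bidifferential operators with polynomial coefficients, given by universal expressions in the structure constants [Gu83].

Let $\widehat S(\mathfrak g,\chi)$ be the completion of $S(\mathfrak g)$ at $\chi$. Let $\widehat U(\mathfrak g,\chi)$ be the completion of $U_\hbar(\mathfrak g)$ at the ideal generated by $\hbar$ and all $x-\chi(x)$. Then $\widehat U(\mathfrak g,\chi)=\widehat S(\mathfrak g,\chi)[[\hbar]]$ with the product (2.1). Proposition 2.2 gives a decomposition
$$\widehat U(\mathfrak g,\chi)=\mathbb A_d\,\widehat\otimes\,\mathcal W(\mathfrak g,\chi),\tag{2.2}$$
which we fix.

Choose coordinates $w_1,\dots,w_{n-2d}$ for $\mathcal W/(\hbar)$. The ring $\mathcal W^{\rm ab}$ is commutative, complete, local and noetherian, and
$$\mathcal W^{\rm ab}/(\hbar)=K[[w_1,\dots,w_{n-2d}]]/(\{w_i,w_j\}).\tag{2.3}$$
In the coordinates $(z,w)$ the Poisson matrix of $\widehat S(\mathfrak g,\chi)$ is block diagonal, with blocks $(\{z_i,z_j\})$ and $(\{w_i,w_j\})$. Thus (2.3) defines the locus of rank $2d$ in the slice $z=0$.

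### 2.3. Quantizations of a pair

A *quantization* of a pair $(\mathfrak g,\chi)$ of rank $2d$ is a Lie homomorphism
$$Q:\mathfrak g\to(\mathbb A_d,\{\ ,\ \})\quad\text{with}\quad Q(x)(0)=\chi(x).$$
Two quantizations are *isomorphic* if they differ by a $K[[\hbar]]$-algebra automorphism of $\mathbb A_d$. If a group $\Gamma$ acts on the pair, we call $Q$ *$\Gamma$-invariant* when $Q\circ\gamma\cong Q$ for all $\gamma\in\Gamma$.

**Lemma 2.3.** *Every quantization extends to a surjection $\widehat Q:\widehat U(\mathfrak g,\chi)\to\mathbb A_d$. Restriction to $\mathcal W$ gives a bijection between isomorphism classes of quantizations and $K[[\hbar]]$-algebra homomorphisms $\mathcal W\to K[[\hbar]]$.*

*Proof.* The map $U_\hbar(\mathfrak g)\to\mathbb A_d$ induced by $Q$ sends $\hbar$ and each $x-\chi(x)$ into the maximal ideal, so it extends to the completion. The elements $\widehat Q(z_i)$ satisfy the Weyl relations, and hence are coordinates modulo $\hbar$. So $\widehat Q$ restricts to an automorphism on the first factor of (2.2). By Lemma 2.1 it maps $\mathcal W$ to $K[[\hbar]]$.

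Conversely, a homomorphism $\theta:\mathcal W\to K[[\hbar]]$ is local, and $1\otimes\theta$ restricts to a quantization. These constructions are mutually inverse. $\square$

We call $\theta$ *invariant* if the corresponding quantization is invariant.

## 3. Invariant quantizations

### 3.1. Induction from a coisotropic subalgebra

The next construction is a completed form of the realisation of induced representations by differential operators, due to Blattner [Bl69] and Conze [Co74].

**Proposition 3.1.** *Let $\Gamma$ act on $(\mathfrak g,\chi)$, and let $\mathfrak p\subseteq\mathfrak g$ be a $\Gamma$-stable subalgebra with $\mathfrak p^\perp\subseteq\mathfrak p$. If $(\mathfrak p,\chi|_{\mathfrak p})$ has a $\Gamma$-invariant quantization, then so does $(\mathfrak g,\chi)$.*

*Proof.* Put $m=\dim\mathfrak g/\mathfrak p$. Since $\mathfrak g^\chi\subseteq\mathfrak p$, we have $\dim\mathfrak p^\perp=m+\dim\mathfrak g^\chi$. Hence $\chi|_{\mathfrak p}$ has rank $2d-2m$. Let $Q':\mathfrak p\to\mathbb A_{d-m}$ be a quantization.

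*Step (i): the construction.* Choose $v_1,\dots,v_m$ spanning a complement to $\mathfrak p$, and put $B=K[[t_1,\dots,t_m]]$. Let $\widehat P\subseteq\widehat G$ be the formal groups of $\mathfrak p\subseteq\mathfrak g$. The map
$$\widehat P\times\operatorname{Spf}B\to\widehat G,\qquad(p,t)\mapsto p\exp\Big(\sum t_iv_i\Big)\tag{3.1}$$
is an isomorphism commuting with left translation by $\widehat P$. Writing left invariant vector fields in these coordinates gives a Lie homomorphism
$$\iota:\mathfrak g\to\mathfrak L:=\operatorname{Der}(B)\ltimes(B\otimes\mathfrak p).$$
If $x=y+\sum x_iv_i$ with $y\in\mathfrak p$, then $\iota(x)$ has value $\sum x_i\partial_i+y$ at $t=0$.

Let $D$ be obtained from $\mathbb A_{d-m}[[t_1,\dots,t_m]]$ by adjoining commuting elements $\eta_1,\dots,\eta_m$ with $[\eta_i,b]=\hbar\,\partial b/\partial t_i$. There is a Lie homomorphism $\lambda:\mathfrak L\to(D,\{\ ,\ \})$ given by
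$$\lambda(b\,\partial_i)=b\,\eta_i,\qquad\lambda(b\otimes y)=b\,Q'(y).$$
Put $Q=\lambda\circ\iota$.

Let $\mathfrak m_0$ be the maximal ideal of $\mathbb A_{d-m}[[t]]$. Then $D/(\mathfrak m_0)=K[\eta_1,\dots,\eta_m]$, and $Q(x)$ maps to $\sum x_i\eta_i+\chi(y)$. So exactly one maximal ideal $\mathfrak M$ contains $\mathfrak m_0$ and all $Q(x)-\chi(x)$, namely the one given by $\eta_i=\chi(v_i)$. The completion of $D$ at $\mathfrak M$ is $\mathbb A_m\widehat\otimes\mathbb A_{d-m}=\mathbb A_d$. Thus $Q$ is a quantization.

*Step (ii): independence of choices.* Changing the $v_i$ alters (3.1) by a map
$$(p,t)\mapsto(p\exp a(t),\psi(t)),$$
where $\psi$ is a change of coordinates and $a\in B\otimes\mathfrak p$ vanishes at $t=0$. Hence $\iota$ changes by a composite of two automorphisms of $\mathfrak L$: a change of coordinates and $\exp(\pm\operatorname{ad}a)$.

Both are compatible, through $\lambda$, with automorphisms of $D$ preserving $\mathfrak m_0$. The first acts on $\eta_i=\hbar\partial_i$ as on a vector field. The second is induced by $\exp(\pm\{\lambda(a),-\})$. This series converges because $\{\lambda(a),-\}$ raises the $t$-adic order on $\mathbb A_{d-m}[[t]]$ and maps each $\eta_i$ into that subalgebra.

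The resulting automorphism of $D$ intertwines the two maps $Q$, and therefore the two ideals $\mathfrak M$. So the isomorphism class $\operatorname{Ind}Q'$ of $Q$ depends only on that of $Q'$. By transport of structure,
$$(\operatorname{Ind}Q')\circ\gamma\cong\operatorname{Ind}(Q'\circ\gamma)\qquad(\gamma\in\Gamma),$$
which proves the proposition. $\square$

### 3.2. Heisenberg ideals

**Proposition 3.2.** *Let $\mathfrak n$ be a $\Gamma$-stable Heisenberg ideal of $\mathfrak g$, whose centre $Kz$ is central in $\mathfrak g$ and satisfies $\chi(z)=1$. Put $\mathfrak l=\mathfrak n^\perp$. If $(\mathfrak l,\chi|_{\mathfrak l})$ has a $\Gamma$-invariant quantization, then so does $(\mathfrak g,\chi)$.*

*Proof.* The space $V=\mathfrak n\cap\operatorname{Ker}\chi$ is symplectic, and $\mathfrak g=V\oplus\mathfrak l$ is an orthogonal decomposition. So $\chi|_{\mathfrak l}$ has rank $2d-\dim V$. The space $\mathfrak l$ is a subalgebra, being the stabiliser of $\chi|_{\mathfrak n}$. It preserves $V$ and its symplectic form.

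Let $\mathbb A(V)$ be the formal Weyl algebra with $\{v,v'\}=\chi[v,v']$. Realising $\mathfrak{sp}(V)$ by symmetric quadratic elements gives a Lie homomorphism $\sigma:\mathfrak l\to\mathbb A(V)$ with $\{\sigma(y),v\}=[y,v]$ and $\sigma(z)=0$.

Let $Q':\mathfrak l\to\mathbb A'$ be a quantization. By Lemmas 2.1 and 2.3, $c=Q'(z)$ lies in $1+\hbar K[[\hbar]]$. Let $c^{1/2}$ be its square root with constant term $1$. Since $[v,v']=\chi[v,v']z$, the formula
$$Q(v+y)=(c^{1/2}v+\sigma(y))\otimes1+1\otimes Q'(y)$$
defines a quantization with values in $\mathbb A(V)\widehat\otimes\mathbb A'\cong\mathbb A_d$. The group $\Gamma$ acts on $\mathbb A(V)$ and $\sigma$ is equivariant, so $Q$ is invariant when $Q'$ is. $\square$

### 3.3. Nilpotent orbits

Let $\mathbb O$ be a nilpotent orbit in a complex semisimple Lie algebra $\mathfrak g$, and grade $\mathbb C[\mathbb O]$ so that the image of $\mathfrak g$ has degree one. We use the following theorem of Losev [Lo22, Theorem 3.4 and §3.7]; see also [LMM21, Chapters 4 and 5].

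> The algebra $\mathbb C[\mathbb O]$ has a filtered quantization $\mathcal A=\bigcup_iF_i\mathcal A$ to which every graded Poisson automorphism of $\mathbb C[\mathbb O]$ lifts as a filtered automorphism.

This is the canonical quantization, with parameter $0$ in the Namikawa space.

**Proposition 3.3.** *If $\mathfrak g$ is semisimple and $\chi$ is nilpotent, then $(\mathfrak g,\chi)$ has a quantization. When $K=\mathbb C$ it can be chosen invariant under all automorphisms of the pair.*

*Proof.* Such a pair is obtained by base change from $\mathbb C$, so we may assume $K=\mathbb C$. Let $\mathbb O$ be the orbit of $\chi$. Since $F_0\mathcal A=\mathbb C$, Whitehead's lemmas show that the comoment map has a unique lift to a Lie homomorphism $\mathfrak g\to F_1\mathcal A$.

Complete the Rees algebra $\bigoplus\hbar^iF_i\mathcal A$ at $\chi\in\mathbb O$. The result is a flat deformation of the completed local ring of $\mathbb O$, so it is $\mathbb A_d$ by Proposition 2.2. The lift, multiplied by $\hbar$, gives a quantization $Q$.

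An automorphism $\gamma$ of the pair acts on $\mathbb C[\mathbb O]$ and lifts to $\mathcal A$. By uniqueness, this lift intertwines $\mathfrak g\to F_1\mathcal A$ with its twist by $\gamma$. It fixes the point $\chi$, so it passes to the completion and gives $Q\circ\gamma\cong Q$. $\square$

### 3.4. The general case

**Theorem 3.4.** *Let $(\mathfrak g,\chi)$ be a pair over $K$ with an action of a group $\Gamma$, assumed trivial if $K\neq\mathbb C$. Then it has a $\Gamma$-invariant quantization.*

*Proof.* We use induction on $\dim\mathfrak g$.

*Step (i).* If $\operatorname{Ker}\chi$ contains a nonzero $\Gamma$-stable ideal, we pass to the quotient, which has the same rank. So assume that it contains none. Then $\chi$ is injective on the centre $\mathfrak z$ of $\mathfrak g$.

*Step (ii).* Let $\mathfrak a$ be a $\Gamma$-stable abelian ideal. Then $\mathfrak p=\mathfrak a^\perp$ is a $\Gamma$-stable subalgebra with $\mathfrak p^\perp=\mathfrak a+\mathfrak g^\chi\subseteq\mathfrak p$. If $\mathfrak p\ne\mathfrak g$ we apply Proposition 3.1. Otherwise the ideal $[\mathfrak g,\mathfrak a]$ lies in $\operatorname{Ker}\chi$, and so it vanishes. We may therefore assume that every $\Gamma$-stable abelian ideal is central.

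*Step (iii).* Let $\mathfrak n$ be the largest nilpotent ideal. Its centre is $\mathfrak z$, by (ii). If $\mathfrak n$ had nilpotency class $j\geq3$, the $(j-1)$th term of its lower central series would be an abelian, noncentral, $\Gamma$-stable ideal of $\mathfrak g$. Hence $[\mathfrak n,\mathfrak n]\subseteq\mathfrak z$. If $\mathfrak n\neq\mathfrak z$, then $\mathfrak n$ is Heisenberg and Proposition 3.2 applies.

*Step (iv).* Suppose $\mathfrak n=\mathfrak z$. The radical $\mathfrak r$ satisfies $[\mathfrak g,\mathfrak r]\subseteq\mathfrak n$, so it is nilpotent and equals $\mathfrak z$. Thus $\mathfrak g=\mathfrak z\oplus[\mathfrak g,\mathfrak g]$ is reductive. Taking $Q=\chi$ on $\mathfrak z$, we may assume that $\mathfrak g$ is semisimple.

Identify $\chi$ with an element of $\mathfrak g$ by the Killing form, and let $s+e$ be its Jordan decomposition. If $s=0$ we apply Proposition 3.3. Otherwise choose a total order on the additive group of $K$. Let $\mathfrak p$ be the sum of the eigenspaces of $\operatorname{ad}s$ with nonnegative eigenvalue. This is a proper $\Gamma$-stable parabolic subalgebra.

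If $x\in\mathfrak p^\perp$, then $[s+e,x]$ lies in the nilradical of $\mathfrak p$. Since $\operatorname{ad}(s+e)$ is invertible on $\mathfrak g/\mathfrak p$, we get $x\in\mathfrak p$. Proposition 3.1 completes the induction. $\square$

## 4. The commutative quotient

### 4.1. Expansion at a non-closed point

Let $(\mathfrak g,\chi)$ be a complex pair and put $\mathfrak g_K=\mathfrak g\otimes K$. No continuity is assumed of the map $\varphi$ in the next lemma.

**Lemma 4.1.** *Let $\varphi:\widehat S(\mathfrak g,\chi)\to K$ be a $\mathbb C$-algebra homomorphism, and let $\psi\in\mathfrak g_K^*$ extend $\varphi|_{\mathfrak g}$. There is a $\mathbb C[[\hbar]]$-algebra homomorphism*
$$T:\widehat U(\mathfrak g,\chi)\to\widehat U(\mathfrak g_K,\psi)$$
*with $T(u)(0)=\varphi(u\bmod\hbar)$ for all $u$.*

*Proof.* Fix a basis $x_1,\dots,x_n$ of $\mathfrak g$. For $f\in\widehat S(\mathfrak g,\chi)$ set
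$$T(f)=\sum_{\alpha}\frac{\varphi(\partial^\alpha f)}{\alpha!}\,(x-\psi(x))^\alpha\ \in\widehat S(\mathfrak g_K,\psi).$$
The Leibniz rule shows that $T$ is a homomorphism of commutative algebras. It fixes each $x_i$ and commutes with each $\partial/\partial x_i$. It therefore intertwines every bidifferential operator with polynomial coefficients, including the $C_j$ of (2.1). Extend $T$ coefficientwise to power series in $\hbar$. $\square$

### 4.2. Proof of Theorem 1.1

Write $R=\mathcal W^{\rm ab}$, and let $\mathfrak q\subset R$ be a prime containing $\hbar$. We shall find a prime inside $\mathfrak q$ which does not contain $\hbar$.

Let $K$ be an algebraic closure of the fraction field of $R/\mathfrak q$. Using (2.2), define $\varphi$ as the composite
$$\widehat S(\mathfrak g,\chi)\xrightarrow{\ z=0\ }\mathcal W/(\hbar)\longrightarrow R/\mathfrak q\longrightarrow K,$$
and let $\psi$ and $T$ be as in Lemma 4.1.

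The Poisson matrices of $\widehat S(\mathfrak g,\chi)$ in the coordinates $x$ and $(z,w)$ are congruent through an invertible Jacobian matrix. Apply $\varphi$ to this relation. The first matrix becomes $(\psi[x_i,x_j])$. In the second, the block $(\{w_i,w_j\})$ vanishes by (2.3). Hence $\psi$ has rank exactly $2d$.

By Theorem 3.4 and Lemma 2.3 there is a local homomorphism $\widehat Q:\widehat U(\mathfrak g_K,\psi)\to\mathbb A_d(K)$. Consider
$$\widehat Q\circ T:\ \mathbb A_d(\mathbb C)\,\widehat\otimes\,\mathcal W\longrightarrow\mathbb A_d(K).$$
The images of $z_1,\dots,z_{2d}$ satisfy the Weyl relations. By Lemma 2.1 the image of $\mathcal W$ lies in $K[[\hbar]]$. This ring is commutative and has no $\hbar$-torsion, so we obtain a homomorphism
$$\theta:R\to K[[\hbar]],\qquad\theta(\hbar)=\hbar.$$
By Lemma 4.1 its reduction modulo $\hbar$ is the map $R\to R/\mathfrak q\subseteq K$. Thus $\operatorname{Ker}\theta$ is a prime contained in $\mathfrak q$ which does not contain $\hbar$.

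It follows that no minimal prime of $R$ contains $\hbar$, which is the density in (1). In a noetherian ring this is equivalent to every $\hbar$-torsion element being nilpotent.

Now let $\mathfrak p$ be a minimal prime of $R$. Then $\hbar$ is a nonzero nonunit in the complete local domain $R/\mathfrak p$, and so
$$\dim(R/\mathfrak p)[\hbar^{-1}]=\dim R/\mathfrak p-1=\dim R/(\mathfrak p,\hbar)\le\dim X(\mathfrak g,\chi).\tag{4.1}$$
Let $\mathfrak q$ be minimal over $(\hbar)$, and choose a minimal prime $\mathfrak p\subset\mathfrak q$. By the principal ideal theorem, $\mathfrak q/\mathfrak p$ has height one. Complete local domains are catenary, so $\dim R/\mathfrak q=\dim R/\mathfrak p-1$. Together with (4.1), this proves (2) and (3). $\square$

## 5. Quantization of homogeneous spaces

We pass from a formal quantization to a global one by formal geometry, as in [Fe94, BK04]. For nilpotent orbits this passage is carried out in [Lo10b].

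*Proof of Theorem 1.2.* The first assertion follows from Theorem 3.4 and Lemma 2.3.

Let $M=G/H$ be as in 1.3, and let $\mathfrak g$ be $\operatorname{Lie}(G)$, complexified if $G$ is real. Take a quantization $Q:\mathfrak g\to\mathbb A=\mathbb A_d$ invariant under all automorphisms of $(\mathfrak g,\chi)$.

The kernel of $\widehat Q$ is stable under $\operatorname{Ad}H$, so $H$ acts on $\mathbb A$ and $Q$ is equivariant. Each quotient of $\mathbb A$ by a power of its maximal ideal is a finite dimensional representation of $H$, in the relevant category. The derivative of the action is $x\mapsto\{Q(x),-\}$.

Form the bundle of algebras $\mathcal J=G\times^H\mathbb A$. Its sections are the $\mathbb A$-valued functions on $G$ with $f(gh)=h^{-1}f(g)$. Let $L_x$ be the left invariant vector field of $x\in\mathfrak g$, and put
$$\nabla_x=L_x+\{Q(x),-\}.$$
These operators are derivations, and they form an $H$-equivariant representation of $\mathfrak g$. For $x\in\operatorname{Lie}(H)$ they annihilate the sections of $\mathcal J$. They therefore define a $G$-invariant flat connection on $\mathcal J$. Let $\mathcal D$ be its sheaf of flat sections.

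Both $\mathbb A/(\hbar)$ and the algebra of Taylor series at the base point of $M$ are Poisson simple quotients of the local algebra $\widehat S(\mathfrak g,\chi)$. A local Poisson algebra has a unique maximal Poisson ideal, so these quotients coincide. Consequently $\mathcal J/\hbar\mathcal J$ is the infinite jet bundle of $M$ with its canonical connection.

By the formal Poincaré lemma, the de Rham complex of the jet bundle resolves $\mathcal O_M$. This holds on sections over coordinate balls, or over affine open sets in the algebraic case. On such sets, the vanishing of first cohomology lets us lift a flat section modulo $\hbar^j$ to one modulo $\hbar^{j+1}$. Thus $\mathcal D$ is flat and complete, and $\mathcal D/\hbar\mathcal D=\mathcal O_M$ as Poisson algebras.

Finally, define
$$\Phi(x)(g)=Q(\operatorname{Ad}(g^{-1})x).$$
This is a flat section lifting the comoment map, and $\Phi$ is $G$-equivariant. For a flat section $f$, the derivative of left translation is
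$$(x\cdot f)(g)=-(L_{\operatorname{Ad}(g^{-1})x}f)(g)=\{\Phi(x)(g),f(g)\}.$$
So $(\mathcal D,\Phi)$ is a Hamiltonian quantization. $\square$

## 6. An example with torsion

Let $P=\mathbb C[q,p]$ with $\{q,p\}=1$, and let $P_j$ be its homogeneous part of degree $j$. Define
$$\mathfrak g=P_{\le2}\oplus\epsilon P_{\le3}\oplus\epsilon^2P_{\le4}\ \subset\ P[\epsilon]/(\epsilon^3).$$
This is a Lie subalgebra of dimension $6+10+15=31$. Let $\chi$ be evaluation at $q=p=\epsilon=0$, which has rank two. Evaluation at $q=p=0$ defines a deformation $\chi_\epsilon$ over $\mathbb C[\epsilon]/(\epsilon^3)$, of constant rank two. Write $\mathbf c$ and $\mathbf e$ for the central elements $1$ and $\epsilon$ of $\mathfrak g$.

**Lemma 6.1.** *Let $\Lambda$ be as in Lemma 2.1, with $K=\mathbb C$. Let $Q:\mathfrak g\to\mathbb A_1\widehat\otimes\Lambda$ be a Lie homomorphism for $\{\ ,\ \}$ with $Q(x)(0)=\chi(x)$. Then $Q(\mathbf e)^2=0$.*

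*Proof.* By Lemma 2.1 the centraliser of $Q(q)$ and $Q(p)$ is $\Lambda$. So $C=Q(\mathbf c)$ is a unit of $\Lambda$. Put
$$\widetilde Q=C^{-1}Q,\qquad\delta=\hbar C^{-1},\qquad b=\widetilde Q(\mathbf e)\in\Lambda.$$
Then $[\widetilde Q(f),\widetilde Q(g)]=\delta\,\widetilde Q(\{f,g\})$.

For $f\in P$, let $w(f)$ be its symmetrised evaluation at $\widetilde Q(q)$ and $\widetilde Q(p)$. For $f,g$ of degree at most three, Moyal's formula reads
$$[w(f),w(g)]=\delta\,w(\{f,g\})+\frac{\delta^3}{24}\,\Pi^3(f,g),\qquad\Pi=\partial_q\otimes\partial_p-\partial_p\otimes\partial_q.\tag{6.1}$$

If $f\in P_2$, then $\widetilde Q(f)-w(f)$ commutes with $\widetilde Q(q)$ and $\widetilde Q(p)$, so it is central. Since $P_2=\{P_2,P_2\}$, formula (6.1) gives $\widetilde Q=w$ on $P_2$.

We claim that $\widetilde Q(\epsilon f)=b\,w(f)$ for $f\in P_j$ and $j\le3$. This is clear for $j=0$. For $j\geq1$, the case $j-1$ shows that the difference commutes with $\widetilde Q(q)$ and $\widetilde Q(p)$, so it is central. Taking commutators with $\widetilde Q(P_2)$ and using $P_j=\{P_2,P_j\}$ shows that it vanishes.

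Now apply $\widetilde Q$ to Groenewold's identity
$$\{\epsilon q^3,\epsilon p^3\}=3\{\epsilon q^2p,\epsilon qp^2\}.$$
We have $\Pi^3(q^3,p^3)=36$ and $\Pi^3(q^2p,qp^2)=-12$. So (6.1) gives $3\delta^3b^2=0$, and hence $b^2=0$. $\square$

*Proof of Theorem 1.3.* The element $\mathbf e$ is central in $\widehat U(\mathfrak g,\chi)$, so it lies in $\mathcal W$. Let $\Lambda$ be the quotient of $\mathcal W^{\rm ab}$ by its $\hbar$-torsion, which is nonzero by Theorem 1.1. Apply Lemma 6.1 to the map $\mathfrak g\to\mathbb A_1\widehat\otimes\Lambda$ coming from (2.2). It shows that the square of $\mathbf e$ is a torsion element of $\mathcal W^{\rm ab}$.

To see that this square is nonzero, extend the inclusion of $\mathfrak g$ to a local Poisson homomorphism
$$\widehat S(\mathfrak g,\chi)\to\mathbb C[[q,p]][\epsilon]/(\epsilon^3).$$
It sends $\mathcal W/(\hbar)$ into the Poisson centraliser of the images of $z_1$ and $z_2$, which is $\mathbb C[\epsilon]/(\epsilon^3)$. This gives a homomorphism $\mathcal W^{\rm ab}\to\mathbb C[\epsilon]/(\epsilon^3)$ taking $\mathbf e$ to $\epsilon$, and $\epsilon^2\neq0$.

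Finally, a quantization of $\chi_\epsilon$ would be a map as in Lemma 6.1, with $\Lambda=\mathbb C[[\epsilon,\hbar]]/(\epsilon^3)$ and $Q(\mathbf e)\equiv\epsilon$ modulo $\hbar$. The lemma excludes this. $\square$

**Remark 6.2.** Suppose that orbits were quantized by a universal formula: at each order in $\hbar$, a polynomial in the structure constants, in $\chi$ and in the inverse of the symplectic form, whose validity follows formally from the Jacobi and rank identities. Such a formula would apply over every commutative $\mathbb C$-algebra, and in particular to $\chi_\epsilon$. By Theorem 1.3 no such formula exists.
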